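\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pd}{\partial}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\form}{\mathfrak a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Bilinear embedding and conical square functions]
{Bilinear embedding for all exponents and dimension-free conical square
functions of elliptic operators with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor the bilinear embedding of Dragi\v cevi\'c and Volberg through two
dimension-free estimates of conical square functions, taken over cones of
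aperture $\alpha\sqrt n$. For real coefficients and nonnegative potentials this
gives a dimension-free embedding for every pair $p,q\in(1,\infty)$, conjugate or
not. We also treat complex coefficients. The order $\sqrt n$ of the aperture
cannot be lowered, and for Schr\"odinger operators the admissible $\alpha$ are
determined exactly.
\end{abstract}

\maketitle

\section{Motivation}

Let $L=-\divg(A\nabla)+V$ on $\R^n$, with $A$ real and elliptic and $V\geq0$, and
write $|u|_*^2=|\nabla u|^2+V|u|^2$. Using a Bellman function that goes back to
Nazarov and Treil \cite{NT}, Dragi\v cevi\'c and Volberg \cite{DV} proved
\begin{equation}\label{DV}
\int_0^\infty\!\!\int_{\R^n}|e^{-tL}f|_*\,|e^{-tL}g|_*\,dx\,dt
\leq C_\gamma\max\{p,q\}\|f\|_p\|g\|_q,\qquad \frac1p+\frac1q=1,
\end{equation}
where $C_\gamma$ depends only on the lower ellipticity constant. Carbonaro and
Dragi\v cevi\'c carried this over to complex $p$-elliptic matrices
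\cite{CD1,CD2,CD3}. Later work covers Orlicz spaces \cite{KS}, three factors
\cite{CDKS}, first-order terms and negative potentials \cite{P1,P2,MP}. All these
theorems bound a single space-time integral, and the exponents are tied together
by duality.

One would like \eqref{DV} to be the product of an estimate for $f$ and an estimate
for $g$. Vertical square functions cannot provide this, since for any $p>2$ they
may be unbounded on $L^p$ even when $A$ is real \cite{A}. Auscher, Hofmann and
Martell \cite{AHM} showed that conical square functions can. For $V=0$ these are
bounded on $L^p$ when $p_-(L)<p<\infty$, where $p_-(L)$ is the infimum of the
exponents for which the semigroup is uniformly bounded; see \cite{Co} for
potentials. The constants in \cite{AHM} depend on $n$. This contrast with
\eqref{DV} is pointed out in \cite[Section 2]{DV}, and
\cite[Section 1.5]{CD1} asks how dimension-free conical estimates are related to
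contractivity and $p$-ellipticity. For the Laplacian and $p\geq2$, dimension-free
estimates of this kind come from martingales; see for instance \cite{Be}. We know
of none for measurable coefficients.

Here we prove dimension-free conical estimates for measurable coefficients, and
with them a form of \eqref{DV} in which $p$ and $q$ are independent. The cones
have to be widened: at height $t$ their radius is $\alpha\sqrt{nt}$ instead of
$\sqrt t$.

Doubling and Calder\'on--Zygmund decompositions are not available with
dimension-free constants. We replace them by energy estimates with weights built
from Gaussian averages. Several ingredients are borrowed. Weights obeying a
Hamilton--Jacobi inequality belong to the Davies--Gaffney method \cite{Da,G}. We
use the hypercontractivity theorems of Nelson \cite{N} and Borell \cite{Bo},
written for the heat semigroup as in \cite{BBG}. The separation of large jumps is
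modelled on Davis' decomposition of a martingale \cite{Dav}, and the summation
over scales follows the almost-orthogonality scheme of \cite{DR}.

\section{Elliptic operators and their conical square functions}\label{statements}

Let $A$ be a measurable complex $n\times n$ matrix function on $\R^n$ such that,
for some $0<\gamma\leq1\leq\Lambda$,
\[
\Re(A(x)\xi\cdot\bar\xi)\geq\gamma|\xi|^2,\qquad |A(x)\xi|\leq\Lambda|\xi|,
\qquad x\in\R^n,\ \xi\in\C^n .
\]
Let $0\leq V\in L^1_{\rm loc}(\R^n)$. The operator $L=-\divg(A\nabla)+V$ is defined
by its form on $\{u\in H^1(\R^n):V^{1/2}u\in L^2\}$, and $P_t=e^{-tL}$. For
$\alpha>0$ and $B=B(x,\alpha\sqrt{nt})$ put
\[
[f]_\alpha(x,t)=\Big(\frac1{|B|}\int_B|P_tf(y)|_*^2\,dy\Big)^{1/2},\qquad
S_\alpha f(x)=\Big(\int_0^\infty[f]_\alpha(x,t)^2\,dt\Big)^{1/2}.
\]
Our main result is the following.

\begin{thm}\label{main}
Let $A$ be real, $p,q\in(1,\infty)$ and $1/r=1/p+1/q$. There is
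$\alpha_0=\alpha_0(p,q,\gamma,\Lambda)>0$ such that for $0<\alpha\leq\alpha_0$ and
$f,g\in C_c^\infty(\R^n)$,
\begin{equation}\label{embedding}
\Big\|\int_0^\infty[f]_\alpha[g]_\alpha\,dt\Big\|_r
\leq\|S_\alpha f\|_p\|S_\alpha g\|_q\leq C\|f\|_p\|g\|_q .
\end{equation}
Moreover $C^{-1}\|f\|_p\leq\|S_\alpha f\|_p\leq C\|f\|_p$. The constant $C$ depends
only on $p,q,\alpha,\gamma,\Lambda$, and not on $n$ or $V$.
\end{thm}

When $r=1$, Fubini's theorem and the Cauchy--Schwarz inequality show that the left
side of \eqref{embedding} dominates the left side of \eqref{DV}. The averages
cannot be dropped in general: for $p=q>2$ one would obtain the false vertical
estimate.

Theorem \ref{main} follows from a statement for complex matrices. Write
$M_p=\sup_{t>0}\|P_t\|_{L^p\to L^p}$.

\begin{thm}\label{complex}
The inequality $\|S_\alpha f\|_p\leq C\|f\|_p$, $f\in L^2\cap L^p$, holds in each of
the following cases:
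\begin{enumerate}[\rm(a)]
\item $1<p_0<p<2$, $M_{p_0}\leq M$, and $0<\alpha\leq\alpha_0$ for a certain
$\alpha_0=\alpha_0(p,p_0,\gamma,\Lambda)>0$;
\item $1<p<2$ and $0<\alpha^2<2\big(\frac{\gamma}{2-p}-\Lambda\big)$;
\item $2<p<p_0<\infty$, $M_{p_0}\leq M$, and $\alpha>0$;
\item $2<p<\infty$ and $\alpha\geq17\Lambda\sqrt{p/\gamma}$.
\end{enumerate}
Here $C$ depends only on $p,\alpha,\gamma,\Lambda$ and, in {\rm(a)} and {\rm(c)}, on
$p_0$ and $M$.
\end{thm}

Cases (a) and (d), with the trivial case $p=2$, cover the whole range
$p_-(L)<p<\infty$ of \cite{AHM}; its lower endpoint is optimal even in a fixed
dimension \cite[Theorem 3.1]{AHM}. If $A$ is $p$-elliptic, the semigroup is
contractive for all exponents near $p$ \cite{CD1,CD3}, so (a) or (c) applies when
$p\neq2$. The restrictions on the aperture are not artefacts of the proof.

\begin{thm}\label{sharp}
Let $V=0$. The norm of $S_\alpha$ on $L^p(\R^n)$ tends to infinity with $n$ in the
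following two situations.
\begin{enumerate}[\rm(i)]
\item $1<p<\infty$, $A=e^{i\phi}I_n$ with $|\phi|<\pi/2$, and $\alpha>0$ satisfies
\[
2(2-p)\alpha^2\cos\phi\geq p^2\cos^2\phi-(p-2)^2 .
\]
\item $2<p<\infty$, $\alpha=\alpha_n\to0$, and $A=A_0\oplus I_{n-2}$, where $A_0$ is a
certain real symmetric elliptic matrix function on $\R^2$ depending only on $p$.
\end{enumerate}
\end{thm}

By (ii), no aperture of order $o(\sqrt n)$ works for all real $A$. Comparing (i)
with Theorem \ref{complex} gives three more conclusions.
\begin{itemize}
\item For Schr\"odinger operators $-\Delta+V$ and $1<p<2$, the bound is uniform in
$n$ and $V$ \emph{if and only if}
\[
\alpha^2<\frac{2(p-1)}{2-p}.
\]
For $p\geq2$ every $\alpha$ is admissible.
\item For $A=e^{i\phi}I_n$ and $p<2$, some $\alpha$ is admissible if and only if $A$
is $p$-elliptic, that is, $\cos\phi>|1-2/p|$. In the case of equality the semigroup
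is still contractive on $L^p$ \cite{CD1}. Thus contractivity on $L^p$ is not enough,
and one cannot take $p_0=p$ in (a).
\item For $p\geq8$ and $\gamma=\cos\phi\leq1/2$ the estimate fails when
$\alpha^2\leq p/(8\gamma)$. So the threshold in (d) has the right order in $p$ and
$\gamma$.
\end{itemize}
Two things are not achieved. We do not find the largest admissible $\alpha$ for a
general $A$. We also do not track the growth of $C$ in $p$, and $C$ depends on
$\Lambda$, so the numerical constant in \eqref{DV} is not improved.

\section{Gaussian weights}\label{weights}

From now on, constants $C$ may depend on $\gamma,\Lambda$, the exponents and the
displayed parameters, but never on $n$, $V$ or other features of $A$. Put
$D=\Lambda^2/\gamma$, $\nabla_*u=(\nabla u,V^{1/2}u)$ and $\mathbf A=A\oplus1$. Then
$|u|_*=|\nabla_*u|$, and the form of $L$ is
$\form(u,v)=\int\mathbf A\nabla_*u\cdot\overline{\nabla_*v}$. For a bounded Lipschitz
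function $h\geq0$,
\begin{equation}\label{garding}
\Re\form(u,hu)\geq\gamma\int|u|_*^2h-\Lambda\int|u|_*|u||\nabla h| .
\end{equation}
The proofs of Lemmas \ref{energy}--\ref{ortho} and Propositions
\ref{single}--\ref{above} use only that $\mathbf A$ is elliptic with constants
$\gamma,\Lambda$. They therefore apply to $e^{i\phi}L$ for
$|\phi|\leq\gamma/(2\Lambda)$, with $\gamma/2$ in place of $\gamma$. In that sector $P_z$
is holomorphic and contractive on $L^2$, whence $\|tLP_t\|_{L^2\to L^2}\leq C$.

Let $H_\sigma=e^{\sigma\Delta}$, with kernel $\Gamma_\sigma$. For measurable
$w:\R^n\to[0,\infty]$ and $a\neq0$ define
\[
N^a_\sigma w=(H_\sigma w^a)^{1/a},\qquad \cM_aw=\sup_{\sigma>0}N^a_\sigma w .
\]
Stein's maximal theorem \cite{S} says that $\|\cM_aw\|_p\leq C\|w\|_p$ for
$0<a<p<\infty$. We shall often use H\"older's inequality in the form
\begin{equation}\label{holder}
\|X\|_p^r\leq\|F\|_p^{r-p}\int X^rF^{p-r},\qquad X\geq0,\ F>0,\ p<r .
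\end{equation}

Hypercontractivity enters as follows. If $w$ is bounded above and away from zero,
$a<1$, and $a$ and $c=(\sigma_1+a\sigma_2)/(\sigma_1+\sigma_2)$ are nonzero, then
\begin{equation}\label{hyper}
H_{\sigma_1}N^a_{\sigma_2}w\leq N^c_{\sigma_1+\sigma_2}w .
\end{equation}
Indeed, let $U$ be the Mehler operator on Gauss space with squared correlation
$\sigma_1/(\sigma_1+\sigma_2)=(c/a-1)/(1/a-1)$. At a fixed point, with $g$ a translate
and dilate of $w^a$, \eqref{hyper} is Nelson's inequality
$\|Ug\|_{1/a}\leq\|g\|_{c/a}$ if $a>0$, and Borell's reverse inequality
$\|Ug\|_{1/a}\geq\|g\|_{c/a}$ if $a<0$; see \cite{N,Bo} and \cite[Section 3]{BBG}.

Our basic tool is a weighted estimate for
\[
E_tf=|P_tf|^2+\gamma\int_0^t|P_sf|_*^2\,ds .
\]

\begin{lem}\label{energy}
Let $a,b\neq0$, let $t,\sigma,\sigma_1,\sigma_2>0$, $f\in L^2$ and
$w:\R^n\to[0,\infty]$.
\begin{enumerate}[\rm(i)]
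\item If $(b-a)\sigma\geq Dt$, then
$\displaystyle\int E_tf\cdot N^a_\sigma w\leq\int|f|^2N^b_\sigma w$.
\item If $a<1$ and $b(\sigma_1+\sigma_2)\geq\sigma_1+a\sigma_2+Dt$, then
\[
\int H_{\sigma_1}(E_tf)\,N^a_{\sigma_2}w\leq\int|f|^2N^b_{\sigma_1+\sigma_2}w .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $w$ is smooth with bounded derivatives and is bounded above and
away from zero. The general case follows by mollifying, then using
$w+\varepsilon\downarrow w$ for bounded $w$, and finally
$\min\{w,1/\varepsilon\}\uparrow w$.

(i) For $0\leq\tau\leq\sigma$ let $k_\tau=N^a_\tau w$ and
$h_\tau=N^b_{\sigma-\tau}k_\tau$, so that $h_0=N^b_\sigma w$ and
$h_\sigma=N^a_\sigma w$. Since $k^a$ solves the heat equation,
$(\pd_\tau-\Delta)k^b=-b(b-a)k^b|\nabla\log k|^2$. Hence
\[
\pd_\tau\log h=-(b-a)\frac{H_{\sigma-\tau}(k^b|\nabla\log k|^2)}{H_{\sigma-\tau}k^b},
\qquad
\nabla\log h=\frac{H_{\sigma-\tau}(k^b\nabla\log k)}{H_{\sigma-\tau}k^b}.
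\]
By Cauchy--Schwarz, $\pd_\tau h\leq-(b-a)|\nabla h|^2/h$. Now let $u=P_sf$ and
$h=h_{\sigma s/t}$ for $0<s<t$. Then $\pd_sh\leq-D|\nabla h|^2/h$, and \eqref{garding}
gives
\[
\frac d{ds}\int|u|^2h\leq-\gamma\int|u|_*^2h
+\int|u|^2\Big(D\frac{|\nabla h|^2}h+\pd_sh\Big)\leq-\gamma\int|u|_*^2h .
\]
Integrate in $s$ and use $h_\tau\geq h_\sigma$.

(ii) By continuity in $a$ we may assume $c\neq0$ in \eqref{hyper}. Move
$H_{\sigma_1}$ onto the weight, apply \eqref{hyper}, and use (i) with $c$ in place
of $a$.
\end{proof}

Fix $1<\rho\leq2$ and put $t_j=\rho^j$, $j\in\Z$. The second lemma says that the
heat flow makes few large jumps.

\begin{lem}\label{jumps}
If $1<\ell<\infty$, $0<\theta\leq K$ and $0\leq F\in L^\ell$, then
\[
\sum_{j\in\Z}\big\|(H_{\theta t_j}F-2H_{Kt_j}F)_+\big\|_\ell^\ell
\leq C_\ell\big(1+\log_\rho(K/\theta)\big)\|F\|_\ell^\ell .
\]
\end{lem}

\begin{proof}
By homogeneity and strict convexity,
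$(X-2Y)_+^\ell\leq C_\ell\big(X^\ell-Y^\ell-\ell Y^{\ell-1}(X-Y)\big)$ for $X,Y\geq0$.
Take $X=G(y)$ and $Y=H_\tau G(x)$, and integrate against $\Gamma_\tau(x-y)\,dx\,dy$.
The linear term disappears. Jensen's inequality in $x$ on the left gives
\[
\|(G-2H_{2\tau}G)_+\|_\ell^\ell\leq C_\ell\big(\|G\|_\ell^\ell-\|H_\tau G\|_\ell^\ell\big).
\]
With $G=H_{\theta t_j}F$ and $2\tau=(K-\theta)t_j$, the right side is at most
$C_\ell(\|H_{\theta t_j}F\|_\ell^\ell-\|H_{Kt_j}F\|_\ell^\ell)$. The function
$\sigma\mapsto\|H_\sigma F\|_\ell^\ell$ decreases, and the intervals
$[\theta t_j,Kt_j]$ overlap at most $1+\log_\rho(K/\theta)$ times.
\end{proof}

\subsection{Setup of the proof}

Let $I_j=[t_j,t_{j+1}]$ and let $T_jf=(\nabla_*P_tf)_{t\in I_j}$, a function on $\R^n$
with values in $L^2(I_j;\C^{n+1})$. Thus $|T_jf|^2=\int_{I_j}|P_tf|_*^2\,dt$. For
$\kappa>0$ and a sequence $(f_j)$ in $L^2$ define
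\[
\cG_\kappa(f_j)=\Big(\sum_{j\in\Z}H_{\kappa t_j}|T_jf_j|^2\Big)^{1/2}.
\]
We write $\cG_\kappa f$ if all $f_j$ equal $f$. The objects associated with
$e^{i\phi}L$ are denoted by $T_j^\phi$ and $\cG^\phi_\kappa$.

For $p<2$ everything depends on an estimate at a single scale:
\begin{equation}\label{H}
\big\|N^2_{\kappa_1t}|P_tf|\big\|_p\leq M'\|f\|_p,\qquad t>0,\ f\in L^2\cap L^p .
\end{equation}

\begin{prop}\label{single}
Let $1<p<2$.
\begin{enumerate}[\rm(i)]
\item If $\kappa_1>0$ and $(2-p)(\kappa_1+\Lambda)\leq\gamma$, then \eqref{H} holds with
$M'=1$.
\item If $1<p_0<p$ and $M_{p_0}\leq M$, then \eqref{H} holds with $M'=M^m$, where
$m$ and $\kappa_1>0$ depend only on $p,p_0,\gamma,\Lambda$.
\end{enumerate}
\end{prop}

\begin{prop}\label{below}
Let $1<p<r<2$ and assume \eqref{H}. If $0<\kappa<\kappa_1$ and
$D(\rho-1)\leq\kappa_1-\kappa$, then $\|\cG_\kappa f\|_r\leq C\|f\|_r$.
\end{prop}

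\begin{prop}\label{above}
Let $2<r<p<\infty$, $\delta=2/(3(p-2))$ and $D(\rho-1)\leq\delta\kappa_0$. Assume that
$M_p\leq M$ or that $\kappa_0\geq D/\delta$. Then $\|\cG_\kappa f\|_r\leq C\|f\|_r$,
uniformly in $\kappa\geq\kappa_0$.
\end{prop}

\begin{prop}\label{balls}
{\rm(i)} If $1<p<2$ and $\rho\alpha^2<2\kappa$, then
$\|S_\alpha f\|_p\leq C\|\cG_\kappa f\|_p$.

{\rm(ii)} If $2<p<\infty$ and $0<\phi_0\leq\gamma/(2\Lambda)$, then
\[
\|S_\alpha f\|_p\leq C\sup\big\{\|\cG^\phi_\kappa f\|_p:\ |\phi|\leq\phi_0,\
\kappa\geq\alpha^2/48\big\}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{complex}]
In case (a) take $p_1=(p_0+p)/2$. Proposition \ref{single}(ii) gives \eqref{H} at the
exponent $p_1$ with some $\kappa_1$, and we set $\alpha_0=\sqrt{\kappa_1}$. In case (b)
take $p_1<p$ so close to $p$ that $\kappa_1=\gamma/(2-p_1)-\Lambda>\alpha^2/2$, and use
Proposition \ref{single}(i). In both cases choose $\kappa\in(\alpha^2/2,\kappa_1)$ and
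then $\rho$ close to $1$. Propositions \ref{below} and \ref{balls}(i) give the result.

In case (c) take $p_1=(p+p_0)/2$. Stein interpolation between real times on
$L^{p_0}$ and complex times on $L^2$ gives
$\phi_0=\phi_0(p,p_0,\gamma,\Lambda)\in(0,\gamma/(2\Lambda)]$ such that
$\|P_z\|_{L^{p_1}\to L^{p_1}}\leq M$ for $|\arg z|\leq\phi_0$. Apply Proposition
\ref{above} to $e^{i\phi}L$ with the exponents $p<p_1$, with $\kappa_0=\alpha^2/48$ and
with $\rho$ close to $1$. Then use Proposition \ref{balls}(ii).

In case (d) do the same with $p_1=2p$ and $\phi_0=\gamma/(2\Lambda)$. For the rotated
operators $D/\delta=6(p-1)\Lambda^2/\gamma\leq\alpha^2/48$, so no bound on the
semigroup is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For real $A$ we have $M_s\leq1$ for all $s$ \cite[Chapter 4]{O}. So the upper bounds
for $S_\alpha$ follow from Theorem \ref{complex}(a),(c) and, at the exponent $2$, from
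$\|S_\alpha f\|_2^2=\iint|P_tf|_*^2\leq\|f\|_2^2/(2\gamma)$. The first inequality in
\eqref{embedding} is Cauchy--Schwarz in $t$ and H\"older in $x$.

Since $L$ is injective, $P_t\to0$ strongly as $t\to\infty$. Hence
\[
|\langle f,g\rangle|=2\Big|\int_0^\infty\form(P_tf,P_t^*g)\,dt\Big|
\leq2\Lambda\|S_\alpha f\|_p\|S^*_\alpha g\|_{p'},
\]
where $S_\alpha^*$ is the square function of $L^*$. The upper bound for $L^*$ on
$L^{p'}$ now gives the lower bound for $S_\alpha$, after decreasing $\alpha_0$ if
necessary.
\end{proof}

The four propositions are proved in Sections \ref{secsingle}--\ref{secballs}, and
Theorem \ref{sharp} in Section \ref{secsharp}.

\section{Proof of Proposition \ref{single}}\label{secsingle}

\begin{proof}[Proof of {\rm(i)}]
Let $u=P_tf$, $W=H_{\kappa_1t}|u|^2$, $U=H_{\kappa_1t}|u|_*^2$ and
\[
\Phi(t)=\int\big[(W+\varepsilon)^{p/2}-\varepsilon^{p/2}\big],\qquad
\omega=(W+\varepsilon)^{p/2-1}.
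\]
As an $L^1$-valued function of $t$, $W$ is continuous on $[0,\infty)$ and of class
$C^1$ on $(0,\infty)$. For $t>0$ the function $\omega$ is bounded and Lipschitz, and
\[
\tfrac2p\,\Phi'(t)=-\kappa_1\int\nabla\omega\cdot\nabla W
-2\Re\form(u,uH_{\kappa_1t}\omega).
\]
By Cauchy--Schwarz, $H_{\kappa_1t}(|u||u|_*)\leq(WU)^{1/2}$. Consequently
\[
|\nabla W|\leq2(WU)^{1/2},\qquad |\nabla\omega|\leq(2-p)\,\omega\,(U/W)^{1/2}.
\]
Together with \eqref{garding} this gives
\[
\tfrac2p\,\Phi'(t)\leq2\big[(2-p)(\kappa_1+\Lambda)-\gamma\big]\int\omega U\leq0 .
\]
Thus $\Phi(t)\leq\Phi(0)\leq\|f\|_p^p$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We raise the inner exponent from $p$ to $2$ in finitely many steps, each of which
shrinks the Gaussian. By density we may take $f\in L^{p_0}\cap L^2$. Note that
$M\geq1$.

Put $d(r)=1/p_0-1/r$. For a large integer $m$ define $\eta\in(0,1)$ and $\ell<2$ by
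\[
\eta^m=\frac{d(p)}{d(2)},\qquad \eta=\frac{d(\ell)+d(2)}{2d(2)} .
\]
As $m\to\infty$ we have $\ell\to2$. Fix $m$ so that $(2-\ell)(1+\Lambda)\leq\gamma$.
Define $p=r_0<r_1<\dots<r_m=2$ by $d(r_i)=\eta^{m-i}d(2)$, and let
$K=4(1+D)d(2)/d(p)$. We claim that
\begin{equation}\label{step}
\big\|N^{r_{i+1}}_t|P_tf|\big\|_p\leq M\big\|N^{r_i}_{(K+1)t}|f|\big\|_p,
\qquad 0\leq i<m,\ t>0 .
\end{equation}

Write $r=r_i$, $\tilde r=r_{i+1}$, $\nu=d(\tilde r)/d(2)\in(0,1]$ and $b=r\nu/4$. Then
$bK\geq1+D$ and
\[
\frac1r=\frac{1-\nu}{p_0}+\frac{\nu}{2}\cdot\frac1\ell+\frac\nu2\cdot\frac12,\qquad
\frac1{\tilde r}=\frac{1-\nu}{p_0}+\frac\nu2 .
\]
Consider the linear operator $\cP f(x,y)=P_tf(x+\sqrt{2t}\,y)$, where $x$ carries
Lebesgue measure and $y$ the standard Gaussian measure. The $L^s_y$ norm of $\cP f$
is $N^s_t|P_tf|$. Let $v$ be a weight bounded above and away from zero, let $a<0$,
and put
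\[
W_0=(H_{(K+1)t}v)^{1/b},\qquad W_1=(N^a_{Kt}v)^{1/b}.
\]
We have three estimates:
\begin{gather*}
\|\cP f\|_{L^{p_0}_xL^{p_0}_y}\leq M\|f\|_{p_0},\qquad
\|\cP f\|_{L^\ell_xL^2_y}\leq\|f\|_\ell,\\
\|W_1^{1/2}\cP f\|_{L^2_xL^2_y}\leq\|W_0^{1/2}f\|_2 .
\end{gather*}
The first is the hypothesis. The second is part (i) with $\kappa_1=1$. The third is
Lemma \ref{energy}(ii) with $w=v^{1/b}$, exponents $ab$ and $b$, $\sigma_1=t$ and
$\sigma_2=Kt$. Interpolate the second and third estimates at the midpoint, and
interpolate the result with the first, with parameter $\nu$. By complex
interpolation of weighted mixed-norm spaces,
\[
\|W_1^{\nu/4}\cP f\|_{L^r_xL^{\tilde r}_y}\leq M\|W_0^{\nu/4}f\|_r .
\]
With $X=N^{\tilde r}_t|P_tf|$ and $Y=N^r_{(K+1)t}|f|$, this reads
\[
\int X^r\,N^a_{Kt}v\leq M^r\int Y^rv .
\]
If $r=p$, take $v=1$ to get \eqref{step}. If $r>p$, take $a=p/(p-r)$ and
$v=(Y+\varepsilon)^{p-r}$, which is allowed because $Y$ is bounded. Letting
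$\varepsilon\to0$ we find
\[
\int X^r(N^p_{Kt}Y)^{p-r}\leq M^r\|Y\|_p^p .
\]
Since $\|N^p_{Kt}Y\|_p=\|Y\|_p$, \eqref{holder} gives \eqref{step}.

Now let $s_i=(K+1)^{-i}s$, and apply \eqref{step} successively with
$t=s_1,\dots,s_m$. We get
\[
\big\|N^2_{s_m}|P_{s_1+\dots+s_m}f|\big\|_p\leq M^m\big\|N^p_s|f|\big\|_p=M^m\|f\|_p .
\]
This is \eqref{H} with $\kappa_1=s_m/(s_1+\dots+s_m)$, a number independent of $s$.
\end{proof}

\section{Almost orthogonality: proof of Propositions \ref{below} and \ref{above}}

We decompose $f$ by means of the self-adjoint operator $L_0=-\Delta+V$, which has the
same form domain as $L$. It is injective, $\|L_0^{1/2}v\|_2=\|\nabla_*v\|_2$, and its
semigroup $Z_t$ satisfies $|Z_tf|\leq H_t|f|$. Put
\[
\widetilde Q_j=Z_{t_j}-Z_{(2\rho-1)t_j},\qquad
Q_j=Z_{t_j}\widetilde Q_j=Z_{2t_j}-Z_{2t_{j+1}} .
\]
Then $\sum_jQ_j=I$ strongly on $L^2$. The Littlewood--Paley--Stein theorem for
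symmetric contraction semigroups \cite{S,Cow,Me} states that
\[
\Big\|\Big(\int_0^\infty|t\pd_tZ_tf|^2\frac{dt}t\Big)^{1/2}\Big\|_p\leq C_p\|f\|_p,
\qquad 1<p<\infty,
\]
with $C_p$ depending only on $p$. Writing $Q_j$ and $\widetilde Q_j$ as integrals of
$\pd_tZ_t$ and using Cauchy--Schwarz, we get
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|Q_jf|^2+|\widetilde Q_jf|^2\Big)^{1/2}\Big\|_p\leq C\|f\|_p .
\end{equation}

\begin{lem}\label{ortho}
Let $1<p<\infty$ and suppose that
\begin{equation}\label{shifted}
\|\cG_\kappa(Q_{j-k}f)\|_p\leq C_1(1+|k|)\|f\|_p,\qquad k\in\Z,\ f\in L^2\cap L^p .
\end{equation}
Then $\|\cG_\kappa f\|_r\leq C\|f\|_r$ for $r$ strictly between $p$ and $2$, with $C$
independent of $\kappa$.
\end{lem}

\begin{proof}
For $v$ in the form domain,
\[
\frac d{dt}\|P_tv-v\|_2^2=-2\Re\form(P_tv,P_tv-v)
\leq-\gamma\|\nabla_*P_tv\|_2^2+D\|\nabla_*v\|_2^2 .
\]
Hence $\|T_jv\|_2^2\leq Ct_j\|L_0^{1/2}v\|_2^2$. Next,
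\[
\gamma\|L_0^{1/2}P_t^*g\|_2^2\leq\Re\langle L^*P_t^*g,P_t^*g\rangle\leq Ct^{-1}\|g\|_2^2 .
\]
By duality and the energy identity, for $v$ in the range of $L_0^{1/2}$,
\[
\|T_jv\|_2^2\leq(2\gamma)^{-1}\|P_{t_j}v\|_2^2\leq Ct_j^{-1}\|L_0^{-1/2}v\|_2^2 .
\]
The spectral theorem gives
$\sum_it_i^{\pm1}\|L_0^{\pm1/2}Q_if\|_2^2\leq C\|f\|_2^2$. Using the first bound for
$k\leq0$ and the second for $k>0$, we obtain
\[
\|\cG_\kappa(Q_{j-k}f)\|_2^2=\sum_j\|T_jQ_{j-k}f\|_2^2\leq C\rho^{-|k|}\|f\|_2^2 .
\]
Now $\cG_\kappa(Q_{j-k}f)(x)$ is the Hilbert space norm of
$\big((T_jQ_{j-k}f)(x+\sqrt{2\kappa t_j}\,\cdot\,)\big)_j$, with Gaussian measure in the
free variable, and this expression is linear in $f$. Interpolation with
\eqref{shifted} therefore gives $L^r$ bounds that decay geometrically in $|k|$.
Finally, $\cG_\kappa f\leq\sum_k\cG_\kappa(Q_{j-k}f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{below}]
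We verify \eqref{shifted}. The first step is the bound
\begin{equation}\label{block}
\big\|N^2_{\kappa t_j}|T_jv|\big\|_p\leq\gamma^{-1/2}M'\|v\|_p .
\end{equation}
Let $Y=N^2_{\kappa_1t_j}|P_{t_j}v|$. Apply Lemma \ref{energy}(ii) to $P_{t_j}v$ with
$w=Y^{p-2}$, $a=p/(p-2)$, $b=1$, $t=(\rho-1)t_j$, $\sigma_1=\kappa t_j$ and
$\sigma_2=(\kappa_1-\kappa)t_j$. Its hypothesis holds because $\sigma_2\geq Dt$ and
$a<0$. The result is
\[
\gamma\int H_{\kappa t_j}|T_jv|^2\,(N^p_{\sigma_2}Y)^{p-2}\leq\|Y\|_p^p ,
\]
and \eqref{block} follows from \eqref{holder} and \eqref{H}.

Fix $k$ and $f\neq0$, and put
\[
f_j=Q_{j-k}f,\qquad g_j=\widetilde Q_{j-k}f,\qquad
F=\Big(\sum_j|g_j|^2\Big)^{1/2},\qquad \theta=\rho^{-k}.
\]
Then $|f_j|\leq H_{\theta t_j}|g_j|\leq H_{\theta t_j}F$, and $\|F\|_p\leq C\|f\|_p$ by
\eqref{LP}. Let $\ell=(1+p)/2$, $b=1/(p-2)$ and $a=\ell b<b$. Choose $K_0>\kappa$,
independent of $k$, with
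\begin{equation}\label{K}
(b-a)(K_0-\kappa)\geq(1-b)\kappa+2D,
\end{equation}
and set $K=\max\{K_0,\theta\}$. Split $f_j=f_j'+f_j''$, where $f_j''$ is the
restriction of $f_j$ to the set $\{H_{\theta t_j}F>4H_{Kt_j}F\}$.

\smallskip
\emph{The large jumps.} We have $|f_j''|\leq2(H_{\theta t_j}F-2H_{Kt_j}F)_+$. Since
$p\leq2$, \eqref{block} and Lemma \ref{jumps} give
\[
\|\cG_\kappa(f_j'')\|_p^p\leq\sum_j\big\|N^2_{\kappa t_j}|T_jf_j''|\big\|_p^p
\leq C\sum_j\|f_j''\|_p^p\leq C(1+|k|)\|F\|_p^p .
\]

\emph{The remainder.} By \eqref{K}, Lemma \ref{energy}(ii) applies with $w=F^{p-2}$,
$t=\rho t_j$, $\sigma_1=\kappa t_j$ and $\sigma_2=(K-\kappa)t_j$. Here $w^b=F$ and
$w^a=F^\ell$, so $N^a_{\sigma_2}w\geq(\cM_\ell F)^{p-2}$. Therefore
\[
\gamma\int H_{\kappa t_j}|T_jf_j'|^2\,(\cM_\ell F)^{p-2}
\leq\int|f_j'|^2(H_{Kt_j}F)^{p-2}\leq4\int|f_j|^2(H_{\theta t_j}F)^{p-2}.
\]
As $0<2-p<1$, the Cauchy--Schwarz and Jensen inequalities give
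\[
|f_j|^2\leq H_{\theta t_j}(|g_j|^2F^{p-2})\,(H_{\theta t_j}F)^{2-p},
\]
where $|g_j|^2F^{p-2}$ is read as $0$ on $\{F=0\}$. Summing over $j$,
\[
\gamma\int\cG_\kappa(f_j')^2(\cM_\ell F)^{p-2}\leq4\int F^p .
\]
By \eqref{holder} and the maximal theorem, $\|\cG_\kappa(f_j')\|_p\leq C\|F\|_p$.

\smallskip
The two estimates prove \eqref{shifted}, and Lemma \ref{ortho} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{above}]
By \eqref{LP} and Lemma \ref{ortho} it suffices to show that
$\|\cG_\kappa(f_j)\|_p\leq C\|F\|_p$ for every sequence $(f_j)$, where
$F=(\sum_j|f_j|^2)^{1/2}$. The exponent dual to $p/2$ is $\ell=1+3\delta$. Take
$w\geq0$ with $\|w\|_\ell=1$, and let $b=1+\delta$. Lemma \ref{energy}(i), applied to
$P_{t_j}f_j$ with $a=1$, $t=(\rho-1)t_j$ and $\sigma=\kappa t_j$, gives
\[
\gamma\int\cG_\kappa(f_j)^2w=\gamma\sum_j\int|T_jf_j|^2H_{\kappa t_j}w
\leq\sum_j\int|P_{t_j}f_j|^2N^b_{\kappa t_j}w .
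\]
This time we split the weight. With $K=\max\{\kappa,D/\delta\}$,
\[
N^b_{\kappa t_j}w\leq2N^b_{Kt_j}w+J_j,\qquad
J_j=\big(H_{\kappa t_j}w^b-2H_{Kt_j}w^b\big)_+^{1/b}.
\]
Since $\delta K\geq D$, Lemma \ref{energy}(i) applies again, now with the exponents $b$
and $b+\delta<\ell$:
\[
\sum_j\int|P_{t_j}f_j|^2N^b_{Kt_j}w\leq\int F^2\,\cM_{b+\delta}w\leq C\|F\|_p^2 .
\]
If $\kappa_0\geq D/\delta$, then $K=\kappa$ and $J_j=0$, and we are done. Otherwise
$M_p\leq M$. Lemma \ref{jumps}, applied to $w^b\in L^{\ell/b}$, gives
$\sum_j\|J_j\|_\ell^\ell\leq C$ uniformly in $\kappa\geq\kappa_0$. Since $p\geq2$,
\[
\sum_j\int|P_{t_j}f_j|^2J_j
\leq M^2\Big(\sum_j\|f_j\|_p^p\Big)^{2/p}\Big(\sum_j\|J_j\|_\ell^\ell\Big)^{1/\ell}
\leq C\|F\|_p^2 .\qedhere
\]
\end{proof}

\section{From Gaussians to balls: proof of Proposition \ref{balls}}\label{secballs}

Let $\mu_R$ and $\beta_R$ be the uniform probability measures on the sphere and on
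the ball of radius $R$ about the origin. Neither is dominated by a Gaussian
uniformly in $n$. For $p<2$ we remedy this by smoothing in space, and for $p>2$ by
averaging in time.

\begin{proof}[Proof of {\rm(i)}]
We first show that, with an absolute constant $C$,
\begin{equation}\label{sphere}
\mu_R*\Gamma_\varepsilon\leq Ce^{\sigma/(8\varepsilon)}\,\Gamma_{\sigma+\varepsilon},
\qquad \sigma=R^2/(2n),\ \varepsilon>0 .
\end{equation}
Since $\cosh\geq1$, we have
$\Gamma_\varepsilon(x)\leq\frac12e^{|h|^2/(4\varepsilon)}
\big(\Gamma_\varepsilon(x+h)+\Gamma_\varepsilon(x-h)\big)$. Use this for
$\Gamma_\varepsilon(x-y)$, $|y|=R$, with $h=\tau\sqrt{2\sigma}\,y/R$, and average over $y$
and over $|\tau|\leq1/2$:
\[
\mu_R*\Gamma_\varepsilon\leq e^{\sigma/(8\varepsilon)}
\int_{-1/2}^{1/2}\mu_{\sqrt{2\sigma}(\sqrt n+\tau)}*\Gamma_\varepsilon\,d\tau .
\]
On the other hand $\Gamma_\sigma=\int_0^\infty\mu_{\sqrt{2\sigma}\,s}\,\chi_n(s)\,ds$, where
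$\chi_n(s)=2^{1-n/2}s^{n-1}e^{-s^2/2}/\Gamma(n/2)$. By Stirling's formula, $\chi_n$ is
bounded below by an absolute constant on $[\sqrt n-\frac12,\sqrt n+\frac12]$. This
proves \eqref{sphere}.

Let $G=\cG_\kappa f$; we may assume $0<\|G\|_p<\infty$. Put $w=G^{p-2}$ and
$\tilde w=(\cM_1G)^{p-2}$. By Jensen's inequality $\tilde w\leq H_\varepsilon w$ for
every $\varepsilon>0$. If $t\in I_j$ and $R\leq\alpha\sqrt{nt}$, use \eqref{sphere} with
\[
\varepsilon=\kappa t_j-R^2/(2n)\geq(\kappa-\rho\alpha^2/2)\,t_j .
\]
This gives $\mu_R*\tilde w\leq CH_{\kappa t_j}w$, and averaging in $R$ gives
$\beta_{\alpha\sqrt{nt}}*\tilde w\leq CH_{\kappa t_j}w$. Hence
\[
\int(S_\alpha f)^2\tilde w\leq C\sum_j\int|T_jf|^2H_{\kappa t_j}w=C\|G\|_p^p .
\]
Now apply \eqref{holder} and the maximal theorem.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The map $z\mapsto\nabla_*P_zf$ is holomorphic with values in $L^2$. For $t\in I_j$, a
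disc about $t$ of radius $c(\rho,\phi_0)t_j$ lies in
$\{se^{i\phi}:t_{j-1}\leq s\leq t_{j+2},\ |\phi|\leq\phi_0\}$. By the mean value property
and Cauchy--Schwarz,
\[
|P_tf|_*^2\leq\frac Ct\int_{-\phi_0}^{\phi_0}\sum_{|i-j|\leq1}|T_i^\phi f|^2\,d\phi
\quad\text{a.e.}
\]
Since $\rho\leq2$, it follows that
\begin{equation}\label{timeaverage}
(S_\alpha f)^2\leq C\int_{-\phi_0}^{\phi_0}\sum_i\int_{t_i/2}^{4t_i}
\beta_{\alpha\sqrt{nt}}*|T_i^\phi f|^2\,\frac{dt}t\,d\phi .
\end{equation}
The Gaussian is a mixture of balls: $\Gamma_\sigma=\mathbb E\,\beta_{\sqrt{2\sigma X}}$,
where $X$ has the chi-square distribution with $n+2$ degrees of freedom. As
$\mathbb EX\leq3n$ and $\mathbb EX^{-1}=1/n$, the event $n/4\leq X\leq12n$ has
probability at least $1/2$. On this event substitute $\alpha^2nt=2\kappa t_iX$. We get
\[
\int_{t_i/2}^{4t_i}\beta_{\alpha\sqrt{nt}}\,\frac{dt}t
\leq2\int_{\alpha^2/48}^{8\alpha^2}\Gamma_{\kappa t_i}\,\frac{d\kappa}\kappa .
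\]
So \eqref{timeaverage} yields
\[
(S_\alpha f)^2\leq C\int_{-\phi_0}^{\phi_0}\int_{\alpha^2/48}^{8\alpha^2}
(\cG^\phi_\kappa f)^2\,\frac{d\kappa}\kappa\,d\phi ,
\]
and Minkowski's inequality in $L^{p/2}$ finishes the proof.
\end{proof}

\section{Sharpness: proof of Theorem \ref{sharp}}\label{secsharp}

\begin{proof}[Proof of {\rm(i)}]
Let $\zeta=1+ib$ with $b\in\R$, and $f(x)=\exp(-\zeta|x|^2/4)$. With $z=te^{i\phi}$,
\[
P_tf(x)=(1+z\zeta)^{-n/2}\exp\Big(-\frac{\zeta|x|^2}{4(1+z\zeta)}\Big),\qquad
|\nabla P_tf(x)|=\frac{|\zeta||x|}{2|1+z\zeta|}\,|P_tf(x)| .
\]
Take any points $x_n\in\R^n$ with $|x_n|^2/n\to2/p$. Fix $\tau>0$, let $t=\tau/n$, and
let $y$ be uniformly distributed in the ball of radius
$\alpha\sqrt{nt}=\alpha\sqrt\tau$. Then $|y|^2\to\alpha^2\tau$ in probability, and
$x_n\cdot y$ converges in law to a centred normal variable $\xi$ of variance
$2\alpha^2\tau/p$. Hence $|\nabla P_tf(x_n+y)|^2/(n|f(x_n)|^2)$ converges in law to
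\[
\frac{|\zeta|^2}{2p}\exp\Big(-\tau\Re(e^{i\phi}\zeta)
+\frac\tau p\Re(e^{i\phi}\zeta^2)-\frac{\alpha^2\tau}2-\xi\Big).
\]
The expectation of this variable is $|\zeta|^2e^{\vartheta\tau}/(2p)$, where
\[
p\vartheta=-(p-1+b^2)\cos\phi+(p-2)b\sin\phi+\frac{2-p}2\,\alpha^2 .
\]
For $b=\frac12(p-2)\tan\phi$ we obtain
\[
p\vartheta=\frac{(p-2)^2-p^2\cos^2\phi}{4\cos\phi}+\frac{2-p}2\,\alpha^2,
\]
which is nonnegative by hypothesis. Since $dt=d\tau/n$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\frac{S_\alpha f(x_n)^2}{|f(x_n)|^2}
\geq\frac{|\zeta|^2}{2p}\int_0^\infty e^{\vartheta\tau}\,d\tau=\infty .
\]
The points $x_n$ were arbitrary, so $S_\alpha f/|f|\to\infty$ uniformly on the shells
$\big||x|^2/n-2/p\big|\leq n^{-1/4}$. By Chebyshev's inequality these shells carry at
least half of $\|f\|_p^p$ when $n$ is large. Thus
$\|S_\alpha f\|_p/\|f\|_p\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
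We use the example of Meyers \cite{Mey}. Let $\lambda=1-2/p$, and let $A_0$ have
eigenvalue $1$ in the radial direction and $\lambda^2$ in the tangential one. Denote
its operator and semigroup by $L'$ and $P_t'$. The function $v=|x|^{\lambda-1}x_1$ is a
weak solution of $\divg(A_0\nabla v)=0$ on $\R^2$, and
$|\nabla v|\geq\lambda|x|^{-2/p}$. Take $\psi\in C_c^\infty(\R^2)$ equal to $1$ near the
origin. Then $f_0=(1+L')(\psi v)$ is bounded and compactly supported. Put
$F_t=|\nabla P_t'f_0|^2$. From $\psi v=\int_0^\infty e^{-t}P_t'f_0\,dt$ we get
$|\nabla(\psi v)|^2\leq\int_0^\infty F_t\,dt$. Therefore
\begin{equation}\label{meyers}
\int_0^\infty F_t\,dt\notin L^{p/2}(\R^2).
\end{equation}

Suppose that the norms of $S_{\alpha_n}$ are at most $C$ along a subsequence. Test
them on $f(x',x'')=f_0(x')\varphi(x''/R)$, where $0\neq\varphi\in C_c^\infty(\R^{n-2})$.
We have $|\nabla P_tf|^2\geq F_t\otimes|H_t(\varphi(\cdot/R))|^2$. Rescale $x''$ by $R$
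and let $R\to\infty$. Fatou's lemma gives
\[
\Big\|\int_0^\infty\nu_{n,t}*F_t\,dt\Big\|_{L^{p/2}(\R^2)}\leq C^2\|f_0\|_p^2 ,
\]
where $\nu_{n,t}$ is the projection of $\beta_{\alpha_n\sqrt{nt}}$ to $\R^2$. The second
moment of $\nu_{n,t}$ is at most $2\alpha_n^2t$, which tends to $0$. Since
$\iint F_t<\infty$, the functions $\int_0^\infty\nu_{n,t}*F_t\,dt$ converge to
$\int_0^\infty F_t\,dt$ in $L^1(\R^2)$. Another application of Fatou's lemma
contradicts \eqref{meyers}.
\end{proof}

\end{document}
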